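# Quenched sandpile avalanches on Galton–Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the avalanche caused by adding one grain to the stationary Abelian sandpile on a supercritical Galton–Watson tree. The offspring law has either finite mean or a regularly varying tail. For almost every tree we obtain (1) the exact tail asymptotics of the avalanche size, (2) the exact tail asymptotics of its radius, and (3) a limit law for the size of an avalanche conditioned to travel far. The constants depend neither on the realisation of the tree nor on where the grain is added. For infinite mean, the exponents are those predicted for scale-free networks by Goh, Lee, Kahng and Kim (2003). For finite mean, the results sharpen bounds of Járai, Ruszel and Saada (2020) and hold under the optimal moment condition.

*Keywords:* Abelian sandpile; self-organised criticality; branching processes; uniform spanning forest

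## 1. Introduction

Let $\mathbf T$ be a Galton–Watson tree with root $o$, law $\mathbf P$ and offspring variable $K$, where $1<\mathbf EK\le\infty$. Leaves are allowed, and $q<1$ is the extinction probability. Let $\mathbf T^*$ be the variant in which the root has an arbitrary offspring law, conditioned to be infinite. This covers $\mathbf T$ conditioned on survival, and the local limit of the giant component of a configuration model. If the degrees of the latter have probabilities of order $k^{-\gamma}$, then $\mathbf P(K>x)$ is of order $x^{2-\gamma}$, so $\mathbf EK=\infty$ when $\gamma\le3$. Our aim is to determine the critical behaviour of the sandpile model [2] on almost every $\mathbf T^*$.

On a finite connected graph with a sink, a vertex holding at least as many grains as its degree *topples*, sending one grain along each edge. Grains reaching the sink are lost. Repeatedly adding grains and stabilising gives a Markov chain whose stationary law is uniform on the recurrent configurations [7]. Add a grain at $x$ to a stationary configuration. The *size* $S$ of the resulting avalanche is the number of topplings. Its *radius* $R$ is the largest distance from $x$ to a toppled vertex, with $R=-1$ if nothing topples. On an infinite tree $T$, the law $\nu_{T,x}$ of the avalanche is obtained by gluing the vertices at distance $r$ from $x$ into a sink and letting $r\to\infty$; see Proposition 2.1.

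We first recall what is known. On regular trees, Dhar and Majumdar [8] computed the avalanche distribution and found a tail of order $t^{-1/2}$. Hutchcroft [10] proved bounds of this order for a large class of bounded-degree graphs. The closest earlier work is that of Járai, Ruszel and Saada [12], who proved quenched and annealed bounds of order $t^{-1/2}$ on Galton–Watson trees under moment conditions on $K$.

Different behaviour is expected on scale-free networks. For $2<\gamma<3$, Goh, Lee, Kahng and Kim [9] predicted that
$$
\nu(S>t)\approx t^{-1/(\gamma-1)},\qquad \text{size}\approx(\text{lifetime})^{(\gamma-1)/(\gamma-2)},\tag{1.1}
$$
with logarithmic corrections at $\gamma=3$ and mean-field exponents for $\gamma>3$. Their derivation treats the heights as independent and uniform. This is false even on the 3-regular tree, where the maximal height has probability $7/12$ [8]. To our knowledge (1.1) has not been proved, nor has an asymptotic constant been identified for a non-degenerate offspring law. We do both.

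Let $\mathcal C$ be the effective conductance from the root of $\mathbf T$ to infinity, and put $\beta=\mathcal C/(1+\mathcal C)$. Take independent copies $\beta_0,\beta_1,\dots$ of $\beta$, independent of $K$, and let $\Sigma=\beta_0+\dots+\beta_K$. With the convention $0/0=0$, set
$$
b=\mathbf E\beta,\quad \kappa=\mathbf E\Big[\frac{\beta_0}{\Sigma}\Big],\quad \rho=\mathbf E\Big[\frac{\beta_0(\Sigma-\beta_0)}{\Sigma}\Big],\quad \sigma^2=\mathbf E\Big[\frac{K(K-1)\beta_0\beta_1\beta_2}{\Sigma}\Big].
$$
Writing $\chi(x)=\int_0^1(1-e^{-xy})\,dy$, define
$$
\psi(s)=\begin{cases}\tfrac12\sigma^2s^2&\text{if }\mathbf EK<\infty,\\ bs\,\mathbf E[\chi(bKs)]&\text{if }\mathbf EK=\infty.\end{cases}
$$
The three theorems below are proved under the following assumption.

**Assumption 1.1.** One of the following holds.

(a) $\mathbf EK<\infty$. In this case set $\alpha=2$.

(b) $\mathbf EK=\infty$, and $\mathbf P(K>x)$ is regularly varying with index $1-\alpha$ for some $\alpha\in(1,2]$.

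In both cases $\psi$ is regularly varying at zero with index $\alpha$; see Lemma A.1. Our first result concerns the size.

**Theorem 1.2.** *For almost every $\mathbf T^*$ and every vertex $x$, as $t\to\infty$,*
$$
\nu_{\mathbf T^*,x}(S>t)\sim\frac{\psi^{-1}(\kappa/t)}{\Gamma(1-1/\alpha)}.
$$
*The same holds with $S$ replaced by the number of distinct toppled vertices, and for the annealed probability $\mathbf E[\nu_{\mathbf T^*,o}(S>t)]$.*

Next, for large $n$, define $r_n$ by $\psi(r_n)/r_n=\rho/((\alpha-1)n)$.

**Theorem 1.3.** *For almost every $\mathbf T^*$ and every vertex $x$, we have $\nu_{\mathbf T^*,x}(R\ge n)\sim r_n$. The same holds for $\mathbf E[\nu_{\mathbf T^*,o}(R\ge n)]$.*

Finally, we relate size and radius. For $\theta\ge0$ define $v(\theta)>\theta^{1/\alpha}$ by
$$
\int_{v(\theta)}^\infty\frac{dy}{y^\alpha-\theta}=\frac1{\alpha-1}.
$$

**Theorem 1.4.** *For almost every $\mathbf T^*$ and every vertex $x$, the law of $\psi(r_n)S/\kappa$ under $\nu_{\mathbf T^*,x}(\,\cdot\mid R\ge n)$ converges to the law with Laplace transform $v(\theta)-\theta^{1/\alpha}$.*

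For pure power laws the first two theorems read as follows, with $c_\alpha=c\,b^\alpha\Gamma(2-\alpha)/\alpha$.

| Offspring law | $\nu(S>t)\sim$ | $\nu(R\ge n)\sim$ |
|---|---|---|
| $\mathbf EK<\infty$ | $\sqrt{2\kappa/(\pi\sigma^2t)}$ | $2\rho/(\sigma^2n)$ |
| $\mathbf P(K>x)\sim c/x$ | $2b^{-1}\sqrt{\kappa/(\pi c\,t\log t)}$ | $2\rho/(cb^2n\log n)$ |
| $\mathbf P(K>x)\sim cx^{1-\alpha}$, $\alpha<2$ | $(\kappa/(c_\alpha t))^{1/\alpha}/\Gamma(1-1/\alpha)$ | $(\rho/((\alpha-1)c_\alpha n))^{1/(\alpha-1)}$ |

The scale of $S$ in Theorem 1.4 is regularly varying in $n$ with index $\alpha/(\alpha-1)$, and the radius may be replaced by the lifetime (Remark 5.2). Taking $\alpha=\gamma-1$ therefore gives both predictions in (1.1). Finite mean is necessary as well as sufficient for an annealed tail of order $t^{-1/2}$ (Remark 4.2).

The strategy comes from the work of Archer and Vogel [1] on quenched critical percolation, which extends that of Michelen [16]. They observe that a large critical cluster is carried by a single vertex of an early generation. Its quenched probability is thus essentially a sum over independent subtrees, and this sum concentrates. They check almost sure convergence along a sparse sequence and fill the gaps by monotonicity.

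We apply this scheme to a single *wave* of the avalanche, which is a percolation cluster. There are two obstacles: the retention probabilities depend on the very subtrees over which we average, and generation sizes may have infinite mean. We therefore replace the Kesten–Stigum limit used in [1] by the conductance, and the variance computation by a one-generation contraction (Lemma 3.2). A wave turns out to be large with probability proportional to the conductance at $x$, while the expected number of waves is the reciprocal of that conductance. This cancellation is why the constants are deterministic.

Some questions remain. We treat tails rather than point probabilities, and we do not construct a scaling limit for the shape of the avalanche. Finite networks are covered only when their size is sent to infinity first (Remark 2.2).

**Organisation of the paper.** Section 2 relates avalanches to percolation and introduces an invariant measure on trees. Section 3 proves self-averaging for a single wave. Theorem 1.2 is proved in Section 4, and Theorems 1.3 and 1.4 in Section 5. The Appendix deals with $\psi$.

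## 2. Notation and set-up

Trees are rooted and locally finite. We write $T_v$ for the subtree of descendants of $v$, and $T_1,T_2,\dots$ for the subtrees at the children of the root. For a function $\phi$ of trees, $\phi_i=\phi(T_i)$. Set $p=1/(1+\mathcal C)$, so that $\beta=p\,\mathcal C=1-p$. The series and parallel laws give $\mathcal C=\sum_i\beta_i$. Constants implicit in $\lesssim$ and $O(\cdot)$ depend only on the offspring laws.

Under $\mathbb P_T$, the edge from each vertex $v$ to its parent is open independently with probability $p(T_v)$. Let $\mathfrak T$ be the open cluster of the root. For a connected set $A$ containing the root, its *erosion* $A^-$ consists of those $v\in A$ such that $v$ and each ancestor of $v$ have all their children in $A$. We put $\emptyset^-=\emptyset$.

### 2.1. Waves

On a finite graph, an avalanche at $x$ can be performed as follows. Topple $x$ once, then topple other vertices until all of them are stable, and repeat while $x$ is unstable. In each round no vertex topples twice. The set $W_k$ toppled in round $k$ is the $k$-th *wave*, and $W_k=\emptyset$ once the avalanche is over.

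We use the following theorem of Ivashkevich, Ktitarev and Priezzhev [11]; see also [3]. Choose uniformly a two-component spanning forest separating $x$ from the sink. Then, for nonempty $A$,
$$
w(A):=\sum_k\nu(W_k=A)=R_{\rm eff}(x\leftrightarrow\text{sink})\,\mathbb P(\text{the component of }x\text{ is }A).\tag{2.1}
$$
The next proposition combines (2.1) with the structure of avalanches on trees, which goes back to [8].

**Proposition 2.1** (From avalanches to percolation). *Let $T$ be a tree rooted at $x$, with $\mathcal C=\mathcal C(T)>0$ and $\mathfrak T$ almost surely finite. Let $G_j$ be finite connected rooted graphs with a sink such that*

*(i) each ball around the root eventually avoids the sink and agrees with the corresponding ball of $T$;*

*(ii) the effective resistance from the root to the sink tends to $1/\mathcal C$.*

*Then the law of the sequence of waves converges in total variation to a law $\nu_{T,x}$. Under this law $W_{k+1}=W_k^-$, and for nonempty finite $A$,*
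$$
\nu_{T,x}(W_1=A)=\frac{\mathbb P_T(\mathfrak T=A)-\mathbb P_T(\mathfrak T^-=A)}{\mathcal C},\qquad \sum_k\nu_{T,x}(W_k=A)=\frac{\mathbb P_T(\mathfrak T=A)}{\mathcal C}.\tag{2.2}
$$

*Proof.* Let $g_j$ and $g^{(r)}$ be the inverses of the Dirichlet Laplacians on $G_j$ and on the truncation of $T$ at distance $r$. For large $j$, the difference $g_j-g^{(r)}$ is nonnegative, and harmonic in each variable at distance less than $r$ from $x$. Hence its value at $(y,z)$ is at most its value at $(x,x)$ times a product of degrees along the paths from $x$ to $y$ and $z$. By (ii), $g_j$ converges pointwise to $\lim_rg^{(r)}$.

The forest in (2.1) is a uniform spanning tree of $G_j$ with $x$ and the sink identified. The event that the component of $x$ equals $A$ involves finitely many edges. By the transfer-current theorem [5], its probability is a determinant in the values $g_j(y,z)-g_j(y,x)g_j(x,z)/g_j(x,x)$. So it has a limit which does not depend on the sequence $G_j$.

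To identify the limit, take the truncations of $T$ and run Wilson's algorithm [18] generation by generation. A child $u$ of a vertex already joined to $x$ is joined to it exactly when the walk from $u$ hits the parent before the sink. These events are independent, and their probabilities tend to $p(T_u)$. Thus $w_j(A)\to\mathbb P_T(\mathfrak T=A)/\mathcal C$. The total masses converge by (ii), so
$$
\lim_{r\to\infty}\limsup_{j\to\infty}w_j(\{A:A\text{ is not contained in the ball of radius }r\})=0.\tag{2.3}
$$

Suppose now that $W_k$ and its neighbours lie in a ball where $G_j$ agrees with $T$. At the start of this wave, $x$ has height $\deg x$. Every other $u\in W_k$ topples after receiving a single grain, from its parent, so it starts at height $\deg u-1$. By the end of the wave, each vertex of $W_k$ has lost one grain for each child outside $W_k$. It follows that $W_{k+1}=W_k^-$.

Since $\nu(W_1=A)=w_j(A)-\sum_{k\ge1}\nu(W_{k+1}=A)$ on $G_j$, the first formula in (2.2) follows from (2.3), as does convergence in total variation. The second formula follows by telescoping, because repeated erosion empties any finite set. ∎

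**Remark 2.2** (Finite networks). Suppose that random graphs converge locally to the unconditioned version of $\mathbf T^*$. Merge each vertex with the sink independently with probability $\delta$. The walk leaves the ball of radius $r$ before absorption with mean probability at most $(1-\delta)^r$. The resistance to the sink is therefore determined locally, and on an infinite limit tree it increases to $1/\mathcal C$ as $\delta\downarrow0$. So, given that the component of the root meets the sink, (i) and (ii) hold in probability when $\delta\to0$ slowly enough with the size of the graph.

### 2.2. An invariant measure

Define
$$
L\phi=\sum_ip_i\phi_i,\qquad h(c)=\mathbf E\Big[\frac{\beta_0}{c+\beta_0}\Big],\qquad \mathsf m(\phi)=\mathbf E[h(\mathcal C)\phi(\mathbf T)].
$$
Then $\mathsf m(1)=\kappa$, $\mathsf m(\mathcal C)=\rho$ and $L\mathcal C=\mathcal C$. The last identity underlies Morris's conductance martingale [17], which is also the main tool of [12]. The function $h$ is nonincreasing and at most $1$, and
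$$
h(\mathcal C)\ge bp,\qquad \mathcal C\,h(\mathcal C)\le b\wedge\beta,\qquad \mathbf E[h(\beta_1+\dots+\beta_{k-1})]\le1/k.\tag{2.4}
$$
The first two bounds use $0\le\beta_0\le1$, and the third follows from exchangeability.

Up to normalisation, $\mathcal C\,d\mathsf m$ is the stationary measure for the harmonic ray found by Lyons, Pemantle and Peres [13, 14]. We check invariance directly, since we allow leaves and infinite mean.

**Lemma 2.3** (Invariance). *For every $\phi\ge0$ we have $\mathsf m(L\phi)=\mathsf m(\phi)$.*

*Proof.* Given $K=k\ge1$, let $\mathcal C'=\beta_0+\beta_2+\dots+\beta_k$. By symmetry, the conditional expectation of $h(\mathcal C)L\phi$ is
$$
\mathbf E\Big[\frac{k\beta_0}{\beta_1+\mathcal C'}\,p_1\phi_1\Big]=\mathbf E\Big[\frac{\mathcal C'}{\beta_1+\mathcal C'}\,p_1\phi_1\Big]=\mathbf E\Big[\frac{\beta'}{\mathcal C_1+\beta'}\,\phi_1\Big],\qquad\text{where }\beta'=\frac{\mathcal C'}{1+\mathcal C'}.
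$$
For $k=0$ take $\mathcal C'=0$. After averaging over $k$, the variable $\mathcal C'$ has the law of $\mathcal C$ and is independent of $T_1$. ∎

Let $\mathcal I$ be the event that $\mathbf T$ is infinite. Terms conditioned on $\mathcal I^c$ are omitted when $q=0$.

**Lemma 2.4** (Small conductances and finite subtrees).

*(a) We have $\mathbf E[1/\beta\mid\mathcal I]<\infty$.*

*(b) If $\Sigma_J$ is a sum of $J\ge1$ independent copies of $\beta$ conditioned on $\mathcal I$, then $\mathbf E\Sigma_J^{-1}\lesssim J^{-1}$ and $\mathbf E[\Sigma_J^{-1}\wedge\Sigma_J^{-2}]\lesssim J^{-2}$.*

*(c) If $J$ is binomial with parameters $k$ and $1-q$, then $\mathbf E[(k/J)^2;J\ge1]\lesssim1$.*

*(d) Given $\mathcal I^c$, the size of $\mathbf T$ has finite second moment and its height has an exponential tail.*

*Proof.* We use the Harris decomposition [15, Proposition 5.28]. On $\mathcal I$, the vertices with infinitely many descendants form a Galton–Watson tree whose offspring variable $K'\ge1$ is not identically $1$. The unit flow which splits equally at each vertex has mean energy $\sum_{n\ge1}(\mathbf E[1/K'])^n<\infty$. Thomson's principle gives (a).

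The harmonic–arithmetic mean inequality gives the first bound in (b). For the second, when $J\ge2$, split the sum into two independent halves and bound $\Sigma_J^2$ below by their product.

For (c), use $J^{-2}\le6/((J+1)(J+2))$. The mean of the right side is at most $6/(k(1-q))^2$.

Finally, given $\mathcal I^c$, the tree is subcritical with offspring probabilities $q^{k-1}\mathbf P(K=k)$. These have an exponential tail, which gives (d). ∎

## 3. Self-averaging of a single wave

### 3.1. Outline of strategy and notation

Assumption 1.1 is not needed in this section. We treat size and radius together. For $0\le n\le\infty$ and $\lambda\ge0$, set
$$
\Phi_{n,\lambda}(A)=1-e^{-\lambda|A|}\mathbf 1\{\operatorname{height}(A)<n\},\qquad f_{n,\lambda}(T)=\mathbb E_T[\Phi_{n,\lambda}(\mathfrak T)],\qquad s_{n,\lambda}=\frac{\mathsf m(f_{n,\lambda})}{\rho},
$$
with $\Phi_{n,\lambda}(\emptyset)=0$. These quantities decrease in $n$ and increase in $\lambda$. We often drop $\lambda$ from the notation. Our goal is to show that $f_{n,\lambda}\approx s_{n,\lambda}\mathcal C$, and to compute $s_{n,\lambda}$.

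For a function $z$ of trees with values in $[0,1]$, let
$$
N[z]=\sum_iz_i-1+\prod_i(1-z_i)\ge0.
$$
This is the error in the union bound over the children of the root. Independence of the branches gives
$$
f_{n+1}=Q_n+(1-e^{-\lambda})(1-Q_n),\qquad Q_n=Lf_n-N[pf_n]\in[0,1].\tag{3.1}
$$
By Lemma 2.3, we have $\mathsf m(Q_n)\le\rho s_n$ and
$$
\rho(s_n-s_{n+1})=\mathsf m(N[pf_n])-(1-e^{-\lambda})(\kappa-\mathsf m(Q_n)).\tag{3.2}
$$
Both identities also hold for $n=\infty$.

Put $\eta(s)=\mathbf E[Ks\wedge1]$. This is increasing and concave, and tends to $0$ with $s$. Our first lemma says that two branches rarely contribute together.

**Lemma 3.1** (A single branch dominates). *For functions $z,z'$ with values in $[0,1]$,*
$$
\mathsf m\big(|N[z]-N[z']|\big)\le\mathbf E|z-z'|\;\eta\big(\mathbf E[z\vee z']\big).
$$

The second lemma says that summing over single branches averages out the tree. Define the probability measure $\hat{\mathsf m}(u)=\mathsf m(\mathcal Cu)/\rho$, which is equivalent to $\mathbf P(\cdot\mid\mathcal I)$. Write $\|\cdot\|$ for its $L^2$ norm. On $\mathcal I$ define
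$$
Pu=\frac{L(\mathcal Cu)}{\mathcal C}=\sum_i\frac{\beta_i}{\mathcal C}u_i.
$$
By Lemma 2.3, this Markov operator preserves $\hat{\mathsf m}$.

**Lemma 3.2** (Averaging over one generation). *There is $a<1$ such that, for all $u\in L^2(\hat{\mathsf m})$,*
$$
\|Pu\|^2\le a^2\|u\|^2+(1-a^2)\,\hat{\mathsf m}(u)^2.
$$

Together these yield concentration of $u_{n,\lambda}:=f_{n,\lambda}/(s_{n,\lambda}\mathcal C)$.

**Proposition 3.3** (Concentration). *As $(n,\lambda)\to(\infty,0)$ we have $s_{n,\lambda}\to0$. Moreover, for all large $n\le\infty$ and small $\lambda\ge0$ with $(n,\lambda)\ne(\infty,0)$,*
$$
1\le\frac{s_n}{s_{n+1}}\le1+O(\eta(s_n)),\qquad \lambda+\mathbf E[f_n^2\mid\mathcal I^c]^{1/2}\lesssim s_n\eta(s_n),\tag{3.3}
$$
$$
\|u_n-1\|^2\lesssim\eta(s_n),\tag{3.4}
$$
*and, as $(n,\lambda)\to(\infty,0)$,*
$$
\rho(s_n-s_{n+1})=(1+o(1))\psi(s_n)-\kappa\lambda.\tag{3.5}
$$

Call a sequence $(n_j,\lambda_j)\neq(\infty,0)$ *monotone* if $n_j$ is nondecreasing with limit $\infty$ and $\lambda_j$ is nonincreasing with limit $0$. As in [1], monotonicity upgrades concentration to almost sure convergence.

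**Corollary 3.4** (Lifting from a sparse sequence). *If $\mathbf E\log^+K<\infty$, then along each monotone sequence $f_{n_j,\lambda_j}/s_{n_j,\lambda_j}\to\mathcal C$ almost surely.*

*Proof.* Index all quantities by $j$, and fix $\varepsilon>0$. Split the indices into the finite intervals on which $(1+\varepsilon)^{-k-1}<s_j\le(1+\varepsilon)^{-k}$. Since
$$
\sum_{k\ge0}\eta\big((1+\varepsilon)^{-k}\big)\le C_\varepsilon(1+\mathbf E\log^+K),
$$
the bound (3.4) is summable over the endpoints of these intervals. Hence $u_j\to1$ almost surely on $\mathcal I$ along the endpoints. If $j$ lies in an interval $[j',j'']$, monotonicity gives $u_{j''}/(1+\varepsilon)\le u_j\le(1+\varepsilon)u_{j'}$. Now let $\varepsilon\downarrow0$.

On $\mathcal I^c$ we eventually have $f_j\le\lambda_j|\mathbf T|$, which is $o(s_j)$ by (3.3). ∎

### 3.2. Proof of the lemmas and of Proposition 3.3

*Proof of Lemma 3.1.* Put $\bar z=z\vee z'$. The derivative of $N$ in $z_i$ is $1-\prod_{l\ne i}(1-z_l)$, so
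$$
|N[z]-N[z']|\le\sum_i|z_i-z_i'|\Big(1\wedge\sum_{l\ne i}\bar z_l\Big).
$$
Condition on $K=k\ge2$. In the $i$-th term, bound $h(\mathcal C)$ by $h(\mathcal C-\beta_i)$, which is independent of $T_i$. By (2.4), we have $\mathbf Eh(\mathcal C-\beta_i)\le1/k$ and
$$
\sum_{l\ne i}\mathbf E[h(\mathcal C-\beta_i)\bar z_l]\le\sum_{l\ne i}\mathbf E[h(\mathcal C-\beta_i-\beta_l)]\,\mathbf E\bar z\le\mathbf E\bar z.
$$
The conditional expectation is thus at most $\mathbf E|z-z'|\,(1\wedge k\mathbf E\bar z)$. Average over $k$. ∎

The next proof is a quantitative form of a device used to prove ergodicity along harmonic rays; compare [6, 13].

*Proof of Lemma 3.2.* By invariance,
$$
\|u\|^2-\|Pu\|^2=\hat{\mathsf m}\big(P(u^2)-(Pu)^2\big)=\frac1\rho\,\mathbf E\Big[\frac{h(\mathcal C)}{\mathcal C}\sum_{i<l}\beta_i\beta_l(u_i-u_l)^2;\ \mathcal I\Big].
$$
Fix $k\ge2$ with $\mathbf P(K=k)>0$. On $\{K=k\}$ we have $\mathcal C\le k$, so $h(\mathcal C)/\mathcal C\ge b/(k(k+1))$. Keep only this event and the pair $(1,2)$. Since $T_1$ and $T_2$ are independent, the display is at least a positive constant times
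$$
\mathbf E[\beta_1\beta_2(u_1-u_2)^2]=2b\min_{c\in\mathbb R}\mathbf E[\beta(u-c)^2]\ge2b\rho\operatorname{Var}_{\hat{\mathsf m}}(u).
$$
The last step uses $\mathcal Ch(\mathcal C)\le\beta$. This proves the lemma. ∎

*Proof of Proposition 3.3.* As $(n,\lambda)\to(\infty,0)$, the function $f_{n,\lambda}$ decreases to $f_{\infty,0}=\mathbb P_T(|\mathfrak T|=\infty)$. By (3.2), $\mathsf m(N[pf_{\infty,0}])=0$. Since $N[z]\ge z_1z_2$ on $\{K\ge2\}$, independence forces $f_{\infty,0}=0$ almost surely. Thus $s_{n,\lambda}\to0$.

*Proof of (3.3).* By (2.4), $\mathbf E[pf_n]\le\rho s_n/b$. Lemma 3.1 with $z'=0$ then gives $\mathsf m(N[pf_n])\lesssim s_n\eta(s_n)$. The left side of (3.2) is nonnegative, so we obtain both the ratio bound and $\lambda\lesssim s_n\eta(s_n)$.

In particular $s_{n,\lambda}\ge s_{n,0}=e^{-o(n)}$. On a finite tree, $f_n\le\lambda|T|+\mathbf 1\{\operatorname{height}(T)\ge n\}$. Lemma 2.4(d) therefore bounds $\mathbf E[f_n^2\mid\mathcal I^c]^{1/2}$ by $O(\lambda+e^{-cn})$ for some $c>0$. As $\eta(s)\gtrsim s$ for small $s$, this completes (3.3).

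*Proof of (3.4).* Write $\eta_n=\eta(s_n)$. By (3.1), $f_{n+1}\le\lambda+Lf_n$, so on $\mathcal I$
$$
u_{n+1}\le\frac{s_n}{s_{n+1}}Pu_n+\frac{g_n}{s_{n+1}},\qquad g_n=\frac{\lambda+L(f_n\mathbf 1_{\mathcal I^c})}{\mathcal C}.
$$
To bound $\|g_n\|$, condition on $K=k$ and on which $J\ge1$ children have infinite subtrees. The numerator of $g_n$ is then independent of $\mathcal C$, and by (3.3) its second moment is $O(k^2s_n^2\eta_n^2)$. Also $h(\mathcal C)/\mathcal C\le\mathcal C^{-1}\wedge\mathcal C^{-2}$. Lemma 2.4(b),(c) gives $\|g_n\|\lesssim s_n\eta_n$. The same argument gives $\|1/\mathcal C\|<\infty$.

Let $y_n=(\|u_n\|-1)^+$. Since $0\le\hat{\mathsf m}(u_n)\le1$, Lemma 3.2 gives $\|Pu_n\|\le1+ay_n$. Hence
$$
y_{n+1}\le a(1+O(\eta_n))\,y_n+O(\eta_n).
$$
By (3.3) and concavity, $\eta_n/\eta_{n+1}=1+O(\eta_n)$. So there are $a'<1$, $n_0$ and $\lambda_0>0$ such that
$$
\frac{y_{n+1}}{\eta_{n+1}}\le a'\frac{y_n}{\eta_n}+O(1)\qquad\text{for }n\ge n_0,\ \lambda\le\lambda_0.
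$$
The initial value is bounded uniformly in $\lambda$, because $u_{n_0}\le1/(s_{n_0,0}\mathcal C)$ and $\eta_{n_0}\ge\eta(s_{n_0,0})$. Thus $y_n\lesssim\eta_n$. Finally, (3.3) gives
$$
\|u_n-1\|^2=\|u_n\|^2-1+\frac{2\,\mathsf m(f_n\mathbf 1_{\mathcal I^c})}{\rho s_n}\lesssim\eta_n.
$$
The case $n=\infty$ follows by Fatou's lemma.

*Proof of (3.5).* By (2.4), (3.3) and (3.4),
$$
\mathbf E|pf_n-s_n\beta|\le b^{-1}\mathsf m(|f_n-s_n\mathcal C|)=o(s_n).
$$
Lemma 3.1 then shows that $\mathsf m(N[pf_n])=\mathsf m(N[s_n\beta])+o(s_n\eta_n)$. By Lemma A.1 this is $(1+o(1))\psi(s_n)$. The remaining term in (3.2) is $(1+o(1))\kappa\lambda$, and $\lambda\lesssim s_n\eta_n\lesssim\psi(s_n)$. ∎

## 4. The avalanche size: proof of Theorem 1.2

From now on Assumption 1.1 is in force, so $\mathbf E\log^+K<\infty$. We pass from one wave to the whole avalanche by showing that the later waves are negligible. Put
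$$
F_{n,\lambda}(T,x)=\nu_{T,x}\big[1-e^{-\lambda S}\mathbf 1\{R<n\}\big].
$$

**Proposition 4.1** (The first wave dominates). *Along each monotone sequence, almost surely, $F_{n_j,\lambda_j}(\mathbf T^*,x)/s_{n_j,\lambda_j}\to1$ for every vertex $x$. For $x=o$ the convergence also holds in $L^1$. The same is true with $|W_1|$ in place of $S$.*

*Proof.* Write $s_j=s_{n_j,\lambda_j}$ and $f^-_{n,\lambda}(T)=\mathbb E_T[\Phi_{n,\lambda}(\mathfrak T^-)]$. We have
$$
\Phi_{n,\lambda}(W_1)\le1-e^{-\lambda S}\mathbf 1\{R<n\}\le\sum_k\Phi_{n,\lambda}(W_k).
$$
So, if $T$ is rooted at $x$, (2.2) gives
$$
\frac{f_{n,\lambda}-f^-_{n,\lambda}}{\mathcal C}\le F_{n,\lambda}\le\frac{f_{n,\lambda}}{\mathcal C}.\tag{4.1}
$$
The lower bound is exactly the quantity obtained with $|W_1|$ in place of $S$.

Call a tree *good* if, for every fixed $m\ge0$,
$$
f_{n_j-m,\lambda_j}/s_j\to\mathcal C\qquad\text{and}\qquad f^-_{n_j-m,\lambda_j}/s_j\to0.
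$$
For $\mathbf T$, the first condition holds almost surely by Corollary 3.4 and (3.3). For the second, note that $\mathfrak T^-$ is empty unless all edges at the root are open. Hence
$$
f^-_{n+1}\le\Big(\prod_lp_l\Big)\Big(\lambda+\sum_if^-_n(T_i)\Big).\tag{4.2}
$$
Let $\ell=\sup_m\limsup_jf^-_{n_j-m,\lambda_j}/s_j$. Then $\ell\le\mathcal C$, since $f^-\le f$. Also, as $\lambda_j=o(s_j)$, (4.2) gives
$$
\ell\le\sum_ip_i\ell_i\prod_{l\ne i}p_l.
$$
On the other hand, $\mathsf m(\ell)=\mathsf m(\sum_ip_i\ell_i)<\infty$ by Lemma 2.3. It follows that $\ell_1\beta_2=0$ almost surely on $\{K\ge2\}$. By independence, $\ell=0$ almost surely, so $\mathbf T$ is almost surely good.

By (3.1) and (4.2), a tree is good whenever the subtrees at the children of its root are good. Almost surely, every subtree $\mathbf T^*_v$ with $v\ne o$ is good. Re-rooting at $x$ changes only the subtrees at vertices on the path from $o$ to $x$. Induction along this path shows that the re-rooted tree is good. In particular its cluster $\mathfrak T$ is almost surely finite, so Proposition 2.1 applies. Now (4.1) gives the almost sure statement.

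It remains to prove $L^1$ convergence. With $n=n_j-1$ and $\lambda=\lambda_j$, (3.1) and (4.1) give
$$
\frac{F_{n+1,\lambda}(\mathbf T^*,o)}{s_n}\le U_j:=\frac{\lambda+\sum_{i:\,T_i\text{ finite}}f_n(T_i)}{s_n\mathcal C}+\sum_{i:\,T_i\text{ infinite}}\frac{\beta_i}{\mathcal C}u_n(T_i).
$$
Condition on the root degree $k$ and on which $J\ge1$ subtrees are infinite. By (3.3) and Lemma 2.4(b), the first term has mean $O(\eta(s_n)k/J)$. Next, $\beta_i/\mathcal C\le1\wedge(\mathcal C-\beta_i)^{-1}$, and this bound is independent of $T_i$ with mean $O(1/J)$. Using Lemma 2.4(c), we obtain
$$
\mathbf E|U_j-1|\lesssim\eta(s_n)+\mathbf E[|u_n-1|;\mathcal I]\lesssim\eta(s_n)+\|u_n-1\|\,\mathbf E[1/\beta;\mathcal I]^{1/2}\longrightarrow0.\tag{4.3}
$$
The second inequality uses Cauchy–Schwarz and $\mathcal Ch(\mathcal C)\ge b\beta$. The ratios in the proposition are therefore uniformly integrable. ∎

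*Proof of Theorem 1.2.* For $n=\infty$, (3.5) reads $\psi(s_{\infty,\lambda})\sim\kappa\lambda$. Since $\psi$ is convex and vanishes at zero,
$$
s_{\infty,\lambda}\sim\psi^{-1}(\kappa\lambda).\tag{4.4}
$$
Apply Proposition 4.1 to the sequence $(\infty,1/j)$, and use monotonicity in $\lambda$. Almost surely, for every $x$,
$$
1-\nu_{\mathbf T^*,x}[e^{-\lambda S}]\sim\psi^{-1}(\kappa\lambda)\qquad\text{as }\lambda\downarrow0.
$$
The right side is regularly varying with index $1/\alpha\in(0,1)$. Karamata's Tauberian theorem [4, Corollary 8.1.7] converts this into the stated tail. The same argument applies to $|W_1|$, which is the number of distinct toppled vertices, and to the annealed law. ∎

**Remark 4.2** (Finite mean is necessary). Neither (4.3) nor (4.4) uses Assumption 1.1. If $\mathbf EK=\infty$, then $\psi(s)/s^2\to\infty$ as $s\to0$. Hence, for every offspring law with infinite mean,
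$$
\mathbf E[\nu_{\mathbf T^*,o}(S>t)]\lesssim\mathbf E[F_{\infty,1/t}(\mathbf T^*,o)]\lesssim\psi^{-1}(\kappa/t)=o(t^{-1/2}).
$$

## 5. The radius and the dynamic exponent: proof of Theorems 1.3 and 1.4

Both theorems follow by solving the difference equation (3.5).

**Lemma 5.1** (Solving the recursion). *Fix $\theta\ge0$ and let $\lambda_n=\theta\psi(r_n)/\kappa$. Then $s_{n,\lambda_n}/r_n\to v(\theta)$.*

*Proof.* Write $s_k=s_{k,\lambda_n}$. Fix $w>\theta^{1/\alpha}$, and let $\tau_n$ be the first $k$ with $s_k\le wr_n$. In this proof, implicit constants may also depend on $w$ and $\theta$.

Let $\varepsilon>0$ be small. By (3.3) and (3.5), there is $k_0$ such that for $k\ge k_0$ and all large $n$,
$$
s_{k+1}\ge(1-\varepsilon)s_k,\qquad|\rho(s_k-s_{k+1})-\psi(s_k)+\kappa\lambda_n|\le\varepsilon\psi(s_k).
$$
For $y\ge(1-\varepsilon)wr_n$, regular variation shows that $\psi(y)-\kappa\lambda_n\gtrsim\psi(y)$. Also $\psi(y)=(1+O(\varepsilon))\psi(s_k)$ on $[s_{k+1},s_k]$, because $\psi$ increases and $\psi(y)/y^2$ is nonincreasing. Thus, for $k_0\le k<\tau_n$,
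$$
\rho\int_{s_{k+1}}^{s_k}\frac{dy}{\psi(y)-\theta\psi(r_n)}=1+O(\varepsilon).
$$
Sum over $k$. The upper endpoint $s_{k_0}$ lies in $[s_{k_0,0},\kappa/\rho]$, and the lower endpoint $s_{\tau_n}$ lies in $[(1-\varepsilon)wr_n,wr_n]$.

Now rescale $y$ by $r_n$, and recall that $\rho r_n/\psi(r_n)=(\alpha-1)n$. Potter's bounds [4, Theorem 1.5.6] justify dominated convergence. Letting $n\to\infty$ and then $\varepsilon\to0$, we get
$$
\frac{\tau_n}{n}\longrightarrow(\alpha-1)\int_w^\infty\frac{dy}{y^\alpha-\theta}.
$$
The limit exceeds $1$ when $w<v(\theta)$ and is less than $1$ when $w>v(\theta)$. Since $s_k$ is nonincreasing in $k$, the lemma follows. ∎

*Proof of Theorem 1.3.* We have $\nu_{T,x}(R\ge n)=F_{n,0}(T,x)$ and $v(0)=1$. Apply Proposition 4.1 to the sequence $(n,0)$, together with Lemma 5.1. ∎

*Proof of Theorem 1.4.* Fix a rational $\theta>0$. The sequences $(n,\lambda_n)$ and $(\infty,\lambda_n)$ are monotone, and $s_{\infty,\lambda_n}\sim\theta^{1/\alpha}r_n$ by (4.4). Proposition 4.1 and Lemma 5.1 show that almost surely, for every $x$,
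$$
\nu_{\mathbf T^*,x}\big[e^{-\lambda_nS}\,\big|\,R\ge n\big]=\frac{F_{n,\lambda_n}-F_{\infty,\lambda_n}}{F_{n,0}}\longrightarrow v(\theta)-\theta^{1/\alpha}.
$$
Monotonicity and continuity extend this to all $\theta>0$ simultaneously. The limit tends to $1$ as $\theta\downarrow0$, so the continuity theorem for Laplace transforms applies. ∎

**Remark 5.2** (Lifetime). Suppose that all unstable vertices topple simultaneously at times $0,1,2,\dots$. Let $D$ be the time of the last toppling and $M$ the number of waves. Root the tree at $x$.

We claim that each $u\in W_k$ has toppled $k$ times by time $t=|u|+2(k-1)$. By induction on $t$, at time $t-1$ its parent (if any) has toppled at least $k$ times, while $u$ and each of its children have toppled at least $k-1$ times. If $u$ has toppled only $k-1$ times, it then holds at least $\deg u$ grains, which proves the claim. Hence $R\le D\le R+2M$.

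If $M>k$, then $W_1$ contains the ball of radius $k$. Since $L\mathcal C=\mathcal C$, the conductances $\mathcal C(T_u)$ in each generation sum to at least $\mathcal C$. So (2.2) gives
$$
\nu_{T,x}(M>k)\le\mathcal C^{-1}\prod_{1\le|u|\le k}p(T_u)\le\mathcal C^{-1}(1+\mathcal C)^{-k}.
$$
Taking $k=\lfloor\sqrt n\rfloor$ shows that the quenched statements of Theorems 1.3 and 1.4 also hold with $D$ in place of $R$.

## Appendix A

**Lemma A.1.** *For every supercritical offspring law, $\psi$ is convex, $\psi(s)/s$ is increasing, and $\psi(s)/s^2$ is nonincreasing. As $s\to0$,*
$$
\mathsf m(N[s\beta])\sim\psi(s)\asymp s\eta(s).
$$
*Under Assumption 1.1(b),*
$$
\psi(s)\sim\frac{\Gamma(2-\alpha)}{\alpha}\,bs\,\mathbf P\Big(K>\frac1{bs}\Big)\ \text{ if }\alpha<2,\qquad\psi(s)\sim\frac{b^2s^2}2\,\mathbf E\Big[K\wedge\frac1s\Big]\ \text{ if }\alpha=2.
$$
*In particular, under Assumption 1.1, $\psi$ is regularly varying with index $\alpha$.*

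*Proof.* Suppose first that $\mathbf EK<\infty$. Then $\eta(s)\asymp s$. The ratio $N[s\beta]/s^2$ converges to $\frac12\sum_{i\ne l}\beta_i\beta_l$ and is bounded by it. This sum is $\mathsf m$-integrable because $h(\mathcal C)\mathcal C^2\le K$, and its integral is $\sigma^2/2$. Dominated convergence gives the claim.

Now let $\mathbf EK=\infty$. The function $\chi$ is increasing and concave, with $\chi(x)\asymp x\wedge1$ and $x\chi(x)=e^{-x}-1+x$. This gives the stated shape of $\psi$ and $\psi(s)\asymp s\eta(s)$. In particular $s^2=o(\psi(s))$.

Since $0\le e^{-s\mathcal C}-\prod_i(1-s\beta_i)\le s^2\mathcal C/2$, we have
$$
\mathsf m(N[s\beta])=s\,\mathbf E[\mathcal Ch(\mathcal C)\chi(s\mathcal C)]+O(s^2).
$$
Given $K=k$, the ratio $\chi(s\mathcal C)/\chi(sbk)$ lies between $1$ and $\mathcal C/(bk)$, and $\mathcal C/(bk)\le1/b$. As $k\to\infty$, the law of large numbers gives $\mathcal C/(bk)\to1$ and $\mathcal Ch(\mathcal C)\to b$ in probability. Hence
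$$
\mathbf E[\mathcal Ch(\mathcal C)\chi(s\mathcal C)\mid K=k]\sim b\,\chi(sbk)\qquad\text{as }k\to\infty,
$$
uniformly in $s$. Bounded values of $K$ contribute only $O(s^2)$ to $\mathsf m(N[s\beta])$ and to $\psi(s)$. So these two quantities are asymptotically equal.

Finally,
$$
\mathbf E\chi(\varepsilon K)=\int_0^\infty\chi'(x)\,\mathbf P(K>x/\varepsilon)\,dx,
$$
where $\chi'$ is bounded, $\chi'(0)=1/2$, and $\chi'(x)=O(x^{-2})$ at infinity. For $\alpha<2$, apply Potter's bounds and the identity $\int_0^\infty\chi'(x)x^{1-\alpha}dx=\Gamma(2-\alpha)/\alpha$. For $\alpha=2$, the function $\mathbf E[K\wedge y]$ is slowly varying and $y\mathbf P(K>y)=o(\mathbf E[K\wedge y])$ [4, Proposition 1.5.9a]. The integral is therefore asymptotic to $\frac\varepsilon2\mathbf E[K\wedge\varepsilon^{-1}]$. ∎
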